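\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Prob}{\mathbf{P}^\eta}
\newcommand{\Ex}{\mathbf{E}^\eta}
\newcommand{\arm}{\mathbf{A}}
\newcommand{\Piv}{\mathbf{Piv}}
\newcommand{\Circ}{\mathrm{Circ}}
\newcommand{\Ts}{\mathbf{T}_{\mathrm{side}}}
\newcommand{\Tc}{\mathbf{T}_{\mathrm{corner}}}
\newcommand{\un}{\mathbf{1}}

\title{A short proof of the quenched arm estimates\\ for Voronoi percolation}
\author{Claude}
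\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vanneuville has shown that, in critical planar Voronoi percolation, the second moment of the quenched probability of an arm event is comparable to the square of the annealed probability. He has also bounded the variance in terms of the four-arm probability. We give a shorter proof of both estimates, for any number of arms, starting from the quenched box-crossing property and from annealed arm estimates. The main new step is a proof of a multiscale quenched four-arm bound by the inequalities of Harris and Bessel, with no separation of arms. An induction on scales then replaces the quasi-multiplicativity of second moments.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main result}

\textbf{Critical planar Voronoi percolation} is built in two steps. One first samples a Poisson process $\eta$ of intensity $1$ in $\R^2$. The cell with centre $x\in\eta$ is the convex polygon formed by the points of the plane for which $x$ is a nearest point of $\eta$. One then tosses a fair coin for each cell to paint it black or white. Let $\omega$ be the resulting coloured point process. Its law $\Pro$ is the \textbf{annealed} measure, and its conditional law $\Prob$ given $\eta$ is the \textbf{quenched} measure.

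Benjamini, Kalai and Schramm \cite{BKS} conjectured that the quenched probability of crossing a large square is close to the annealed one. This was proved by Ahlberg, Griffiths, Morris and Tassion \cite{AGMT}. Vanneuville \cite{Van25} then treated arm events, whose probabilities are small. His theorem is an input to the study of the spectral sample in \cite{Van21} and of near-critical universality in \cite{OAI}. Our purpose is to give it a simpler proof.

Let $|\cdot|$ be the sup norm, and put
\[
B_r(x)=\{w:|w-x|\le r\},\qquad A(x;r,R)=\{w:r\le|w-x|\le R\}.
\]
We drop $x$ from the notation when $x=0$. An \emph{arm} of an annulus is a monochromatic path in it that joins its two boundary components. For even $j$, the event $\arm_j(r,R)$ asks for $j$ arms of $A(r,R)$ with alternating colours. For odd $j$, it asks for $j-1$ alternating arms and for an \emph{additional} black arm that shares no cell with any of them. For $r\ge R$ it is the sure event. We write $\arm_j(x;r,R)$ for its translate by $x$, and $\alpha_j(r,R)=\Pro[\arm_j(r,R)]$.

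\begin{thm}[Theorem 1.4 of \cite{Van25}]\label{t.main}
For $j\ge1$ and $a\in(0,1)$ there are finite constants $C=C(j)$ and $C'=C'(j,a)$ such that
\begin{align}
\alpha_j(r,R)^2\le \E\big[\Prob[\arm_j(r,R)]^2\big]&\le C\,\alpha_j(r,R)^2 &&\text{if } 1\le r\le R, \label{e.moment}\\
\Var\big(\Prob[\arm_j(r,R)]\big)&\le C'\,\alpha_j(r,R)^2\,r^2\,\alpha_4(1,r)^2 &&\text{if } 1\le r\le aR. \label{e.variance}
\end{align}
\end{thm}

Apart from the inequalities of Harris, van den Berg--Kesten (BK) and Poincar\'e, and Menger's theorem, we use only the next two results. Both are also used in \cite{Van25}.

\begin{thm}[\cite{Tas,AGMT}; see Theorem 1.4 of \cite{Van19} for the Poisson setting]\label{t.rsw}
For each $\lambda>0$ there is $c>0$ such that, with probability tending to $1$ as $s\to\infty$, the $\Prob$-probability of a black left-right crossing of $[0,\lambda s]\times[0,s]$ is at least $c$.
\end{thm}

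\begin{thm}[(1.1) and Propositions 1.6, 1.13 and 2.7 of \cite{Van19}]\label{t.annealed}
For each $j$ there is $C<\infty$ such that, for $1\le r\le s\le R$,
\begin{gather}
C^{-1}(r/R)^C\le\alpha_j(r,R)\le C(r/R)^{1/C},\label{e.poly}\\
C^{-1}\alpha_j(r,R)\le\alpha_j(r,s)\,\alpha_j(s,R)\le C\alpha_j(r,R).\label{e.qm}
\end{gather}
Let $\alpha_3^+(r,R)$ be the probability of three alternating arms in the upper half of $A(r,R)$. There are $\beta<2$ and $C<\infty$ such that, for $1\le r\le R$,
\begin{equation}\label{e.exponents}
\alpha_4(r,R)\ge C^{-1}(r/R)^\beta,\qquad \alpha_5(r,R)\le C(r/R)^2,\qquad \alpha_3^+(r,R)\le C(r/R)^2 .
\end{equation}
\end{thm}

\subsection{Comparison with earlier work}

The only proof of Theorem \ref{t.main} that we know of is the one in \cite{Van25}. We keep its plan: bound the variance by a sum of squared pivotal probabilities, as in \cite{AGMT}, estimate this sum once to get \eqref{e.moment}, and estimate it again to get \eqref{e.variance}. We also keep its way of iterating estimates proved at a fixed ratio of scales. But we need none of the following parts of that proof:
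\begin{itemize}
\item Appendix D of \cite{Van19}, which supplies quasi-multiplicativity, a four-arm bound and pivotal estimates for second moments;
\item quenched separation of arms and quenched quasi-multiplicativity;
\item separation of arms in the complement of a quadrant;
\item the versions of \eqref{e.moment} in the half-plane, the quadrant and the complement of a quadrant.
\end{itemize}
Separation of arms remains only inside the published proof of Theorem \ref{t.annealed}, which is a statement about annealed probabilities alone.

Our four-arm bound builds on two earlier arguments. Garban \cite[Appendix B]{SS}, inspired by O'Donnell and Servedio \cite{OS}, correlates a crossing event with circuits in mesoscopic boxes and uses orthogonality. His proof needs separation of arms, and it is the one adapted in \cite{Van25}. Van den Berg and Nolin \cite{BN}, drawing on Cerf \cite{Cerf}, avoid separation when the inner box is a single site by counting crossing clusters. We combine their cluster count with Garban's circuits. The link between the two is Step 1 of the proof of Proposition \ref{p.four}, which we have not found in the literature.

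Other ingredients are variations on known ideas. The use of a defect for odd $j$ goes back to Kesten \cite{Kes}; see also \cite{Nol,Van19}. Sliding a corner along the diagonal comes from Lemma 6.1 of \cite{Van25}. Discarding the scales where $\eta$ is sparse is in the spirit of \cite{Van19}, and a decomposition close to our Lemma \ref{l.local}(i) appears in \cite{OAI}.

\subsection{Ideas of proof}

For an event $E$, set
\[
\|E\|=\E\big[\Prob[E]^2\big]^{1/2}.
\]
A pivotal point at distance $m$ from the origin is surrounded by four arms, and $j$ arms still cross the annuli $A(r,m/2)$ and $A(2m,R)$. These annuli are smaller than $A(r,R)$, so we may assume by induction that \eqref{e.moment} holds in them. Up to boundary terms, the relative variance is then at most a constant times $\sum m^2\|\arm_4(1,m)\|^2$, summed over dyadic $m\ge r$. The induction closes as soon as this sum is small for large $r$.

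To bound $\|\arm_4\|$, let $Z$ count the black clusters that cross a large annulus, connections through the hole being allowed. Four arms from a small box in the hole force $Z$ to change when the whole box is repainted from white to black. Repainting is very unlikely, but a circuit around the box makes $Z$ blind to the colours inside. By Harris' inequality, conditioning on a black circuit therefore lowers the mean of $Z$ at least as much as painting the box black. Circuits have probability bounded below, and Bessel's inequality does the rest.

The boundary terms needed for \eqref{e.variance} come from the same kind of count. It only involves arm events in full annuli, which are already known to concentrate at that stage.

\begin{notation}
Distances and diameters refer to $|\cdot|$ unless otherwise stated. A \emph{cluster of $V$} is a connected component of the black part of $V$ or of its white part. It \emph{crosses} an annulus if it meets both boundary components. Almost surely three cells meet at each vertex, and the tiling is in general position with respect to the countably many squares in any given argument. So paths can be drawn in the interior of their colour, and $k\ge2$ crossing clusters of the same colour yield $2k$ alternating arms. The constants $c,C>0$ may change from line to line. They may depend on $j$, $a$ and the exponents in use, but not on radii or on the integer $M$ of Sections \ref{s.estimates} and \ref{s.corner}.
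\end{notation}

\section{The Poincar\'e method and localization}

The quantity $\|E\|$ is increasing and subadditive in $E$. It is invariant under translations, symmetries of the square and exchange of colours, and $\Pro[E]\le\|E\|\le\Pro[E]^{1/2}$. If $E$ and $F$ depend on the restrictions of $\omega$ to disjoint regions (up to null sets), then $\Prob[E\cap F]$ is the product of the independent variables $\Prob[E]$ and $\Prob[F]$. Hence
\begin{equation}\label{e.product}
\|E\cap F\|=\|E\|\,\|F\|.
\end{equation}

Let $\Piv_x(E)$ be the event that adding to $\omega$ a point at $x$, of a suitable colour, changes $\un_E$. The Poincar\'e inequality \cite[Theorem 18.7]{LP} states that $\Var\,f(\eta)\le\int\E[(f(\eta\cup\{x\})-f(\eta))^2]\,dx$ for square-integrable $f$. For $f(\eta)=\Prob[E]$ the increment is at most $\Prob[\Piv_x(E)]$ in absolute value, so
\begin{equation}\label{e.poincare}
\Var\big(\Prob[E]\big)\le\int_{\R^2}\|\Piv_x(E)\|^2\,dx .
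\end{equation}

To apply \eqref{e.product} to arm events we must deal with large cells. An \emph{annular family} centred at $x$ is a family of events $E(s,t)$, determined by the coloured cells that meet $A(x;s,t)$, such that $E(s,t)\subseteq E(s',t')$ for $s\le s'$ and $t'\le t$, and $E(s,t)$ is sure for $s\ge t$.

Call a scale $u$ \emph{good} if $\eta$ meets each of the squares of side $u/100$ that tile $A(x;u,2u)$. It is bad with probability at most $C\exp(-cu^2)$. For $s\ge1$, let $\sigma=\sigma(s,t)$ be the least element of $\{s,2s,4s,\dots\}$ such that those of the scales $\sigma,2\sigma,4\sigma,\dots$ that do not exceed $t/2$ are all good. Define
\[
E^*(s,t)=E(4\sigma,t/4)\supseteq E(s,t).
\]
When $4\sigma<t/4$, the following holds.
\begin{equation}\label{e.cells}
\parbox{0.85\textwidth}{A cell that contains a point $w\in A(x;2\sigma,t/4)$ has diameter at most $|w-x|/10$, has its centre in the interior of $A(x;s,t)$, and is determined by $\eta\cap A(x;\sigma,t)$.}
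\end{equation}
Indeed, every $w'\in A(x;\sigma,t/2)$ is within Euclidean distance $|w'-x|/70$ of $\eta$. So the centre of the cell is within $|w-x|/70$ of $w$, and the cell misses the circle of radius $|w-x|/20$ around its centre. By convexity it lies inside this circle. It follows that \emph{$E^*(s,t)$ depends only on $\omega\cap A(x;s,t)$}.

\begin{lem}\label{l.local}
Let $E$ be an annular family.
\begin{enumerate}
\item[(i)] For $s\ge1$, with absolute constants,
\[
\|E^*(s,t)\|\le C\sum_{k\ge0}\exp(-c4^k)\,\|E(2^{k+2}s,t/4)\| .
\]
In particular, a bound $\|E(s',t')\|\le C(s'/t')^\kappa$ for all $s\le s'\le t'\le t$ gives a bound of the same form for $\|E^*(s,t)\|$.
\item[(ii)] Suppose that $\limsup_{\rho\to\infty}\|E(\rho,M\rho)\|\le C_1M^{-\kappa}$ for arbitrarily large values of $M$, with $C_1$ fixed. Then for $0<\kappa'<\kappa$ there is $C$ such that $\|E(s,t)\|\le C(s/t)^{\kappa'}$ for $1\le s\le t$.
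\end{enumerate}
\end{lem}

\begin{proof}
(i) Split according to the value $2^ks$ of $\sigma$. If $k\ge1$, the scale $2^{k-1}s$ is bad, and this event depends on $\eta\cap B_{2^ks}(x)$. In addition, the scales from $2^ks$ up to $t/2$ are good and $E(2^{k+2}s,t/4)$ holds. By \eqref{e.cells} this second event depends on $\omega\cap A(x;2^ks,t)$. Apply \eqref{e.product}.

(ii) Fix $M$ as in the hypothesis, so large that $C_1M^{-\kappa}<L^{-\kappa'}$ for $L=16M$. With probability tending to $1$ we have $\sigma(\rho,L\rho)=\rho$, and then $E^*(\rho,L\rho)=E(4\rho,4M\rho)$. So $\|E^*(\rho,L\rho)\|\le L^{-\kappa'}$ for all $\rho$ larger than some $\rho_0$. The annulus $A(x;s,t)$ contains at least $\log_L(t/s)-C$ non-overlapping annuli $A(x;\rho,L\rho)$ with $\rho>\rho_0$. The event $E(s,t)$ implies all the corresponding starred events, and we conclude by \eqref{e.product}.
\end{proof}

By \eqref{e.poly} and \eqref{e.qm},
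\begin{equation}\label{e.regular}
\alpha_j(\lambda s,t/\lambda')\le C(\lambda\lambda')^C\alpha_j(s,t)\qquad\text{for } s,\lambda,\lambda'\ge1 .
\end{equation}
Our induction will bear on the quantity
\[
\Lambda_j(r,R)=\sup\big\{\|\arm_j(s,t)\|/\alpha_j(s,t)\ :\ s\ge r,\ 0<t\le R\big\}\in[1,\infty).
\]
Lemma \ref{l.local}(i) and \eqref{e.regular} give
\begin{equation}\label{e.star}
\|\arm_j^*(s,t)\|\le C\,\Lambda_j(s,t/4)\,\alpha_j(s,t).
\end{equation}
Finally, for odd $j$ we shall have to skip one scale. For two annular families with the same centre, put
\[
[E,F](s,t)=\bigcup_{u\in\{s,2s,4s,\dots\},\ u\le t}E^*(s,u)\cap F^*(2u,t).
\]
This event depends only on $\omega\cap A(x;s,t)$, and its norm is at most $\sum_u\|E^*(s,u)\|\,\|F^*(2u,t)\|$.

\section{Estimates on arm and pivotal events}\label{s.estimates}

\subsection{Four arms}\label{ss.four}

Fix an integer $M\ge100$, let $\rho$ be large and put $n=M\rho$. By Theorem \ref{t.rsw} and Harris' inequality, there is an absolute constant $c_0\in(0,1)$ such that the following two properties hold with probability tending to $1$ as $\rho\to\infty$:
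\begin{itemize}
\item every cell that meets $B_{5n}$ has diameter at most $\rho/10$;
\item for all $y\in\rho\Z^2\cap B_n$ and $s\in\{\rho,2\rho,3\rho,\dots,n\}$, the $\Prob$-probability of a black circuit surrounding $y$ in $A(y;s,2s)$ is at least $c_0$.
\end{itemize}
We then call $\eta$ \emph{regular}. By symmetry, white circuits have the same quenched probabilities. Let $N$ be the largest number of black arms of $A(n,2n)$ that pairwise share no cell. For regular $\eta$, the BK inequality gives
\begin{equation}\label{e.bk}
\Prob[N\ge k]\le(1-c_0)^k .
\end{equation}
Let $S_y$ be the set of cells that meet $B_{4\rho}(y)$. Let $\Circ^\bullet_y$ and $\Circ^\circ_y$ be the events that $A(y;2\rho,4\rho)$ contains a black, respectively white, circuit surrounding $y$. They depend only on the colours in $S_y$. We order the colours by white $<$ black.

\begin{prop}\label{p.four}
There are $\epsilon>0$ and $C<\infty$ such that $\|\arm_4(s,t)\|\le C(s/t)^{1+\epsilon}$ for $1\le s\le t$.
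\end{prop}

\begin{proof}
Fix a regular $\eta$, and let $y$ range over $10\rho\Z^2\cap B_{n/2}$. The sets $S_y$ are disjoint and lie in the interior of $B_n$. Let $Z$ be the number of black clusters of $B_{2n}$ that meet both $B_n$ and $\partial B_{2n}$. Since $Z\le N$, we have $\Ex[Z^2]\le C$.

Turning a white cell of $S_y$ black merges the black clusters that touch it, and all of these already meet $B_n$. So $Z$ is a non-increasing function of the colours in $S_y$, and such a flip changes $Z$ only if two of these clusters reach $\partial B_{2n}$. Put
\[
X_y=\un_{\Circ^\circ_y}-\un_{\Circ^\bullet_y},\qquad p_y=\Prob[\arm_4(y;\rho,3n)].
\]
Note that $\Ex[X_y]=0$.

\medskip\noindent\textbf{Step 1: $\Ex[ZX_y]\ge c_0p_y$.}
Let $I_y$ be the set of cells that meet $B_\rho(y)$. Let $Z^\bullet$ and $Z^\circ$ be the values of $Z$ after painting all of $I_y$ black, respectively white. Then $Z^\circ\ge Z^\bullet$. On $\arm_4(y;\rho,3n)$ the inequality is strict, because the two black arms are separated when $I_y$ is white and joined when it is black.

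On $\Circ^\circ_y$, no black cluster that reaches $\partial B_{2n}$ touches $I_y$. On $\Circ^\bullet_y$, any such cluster contains the circuit, so there is at most one. In both cases $Z$ does not depend on the colours in $I_y$. Now apply Harris' inequality to the colours in $S_y$, the other colours being fixed:
\begin{align*}
\Ex[Z\un_{\Circ^\circ_y}]&=\Ex[Z^\circ\un_{\Circ^\circ_y}]\ge\Ex[Z^\circ]\,\Prob[\Circ^\circ_y],\\
\Ex[Z\un_{\Circ^\bullet_y}]&=\Ex[Z^\bullet\un_{\Circ^\bullet_y}]\le\Ex[Z^\bullet]\,\Prob[\Circ^\bullet_y].
\end{align*}
The two circuit probabilities are equal and at least $c_0$. Subtracting gives $\Ex[ZX_y]\ge c_0\Ex[Z^\circ-Z^\bullet]\ge c_0p_y$.

\medskip\noindent\textbf{Step 2: orthogonality.}
Let $U_y$ be the event that a black path in $B_{2n}$, using no cell of $S_y$, joins $\partial B_{2n}$ to a cell adjacent to $S_y$. It does not depend on the colours in $S_y$. It is prevented by a white circuit in any annulus $A(y;s,2s)$ with $s=5\cdot4^i\rho\le n/2$. These annuli use disjoint sets of cells, so $\Prob[U_y]\le CM^{-\theta}$ for an absolute constant $\theta>0$. Outside $U_y$, the variable $Z$ does not depend on the colours in $S_y$. Hence $W_y=X_y\un_{U_y}$ satisfies
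\[
\Ex[ZW_y]=\Ex[ZX_y]\ge c_0p_y,\qquad \Ex[W_y^2]\le CM^{-\theta}.
\]

The $W_y$ are orthogonal. To see this, take $y\ne z$. Let $U'_y$ and $U'_z$ be defined like $U_y$ and $U_z$, with paths that avoid both $S_y$ and $S_z$. Stopping a path just before it enters $S_z$ shows that $U_y\subseteq U'_y\cup U'_z$. So $U_y\cap U_z$ is the disjoint union of $U'_y\cap U_z$ and $(U_y\setminus U'_y)\cap U'_z$. The first of these events does not depend on the colours in $S_z$, and the second does not depend on those in $S_y$. Thus $X_yX_z$ integrates to $0$ on each of them.

\medskip
Bessel's inequality now gives
\[
c_0^2\sum_yp_y^2\le\Ex[Z^2]\,\max_y\Ex[W_y^2]\le CM^{-\theta}.
\]
There are at least $cM^2$ points $y$. Averaging over $\eta$, we get $\limsup_{\rho\to\infty}\|\arm_4(\rho,3M\rho)\|\le CM^{-1-\theta/2}$. Lemma \ref{l.local}(ii) concludes.
\end{proof}

\subsection{Arms around a pivotal point}

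Let $D=A(r,R)$ with $1\le r\le aR$. For $x\in\R^2$, consider the annular family
\[
\mathbf T_x(s,t)=\{\text{some cluster of }A(x;s,t)\text{ crosses it and lies in the interior of }D\}.
\]
A \emph{piece} is a connected component of the intersection of a cell with $D$. A cell is \emph{split} if it has several pieces. By convexity, a split cell meets two sides of $B_r$, and each of its pieces touches $\partial B_r$. A \emph{realization} of $\arm_j(r,R)$ is a family of $j$ arms as in the definition of this event. The next lemma is deterministic.

\begin{lem}\label{l.menger}
Suppose that $\arm_j(r,R)$ holds, and let $K$ be a set of cells such that every realization uses a cell of $K$. Then there is a set $v$ of at most one cell with the following property. Let $V=A(x;s,t)$ be any annulus such that $K$ lies in the interior of $B_s(x)$, $V$ meets neither $v$ nor a split cell, and $B_t(x)$ meets at most one of $\partial B_r$ and $\partial B_R$. Then:
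\begin{enumerate}
\item[(a)] $\mathbf T_x(s,t)$ holds.
\item[(b)] If $B_t(x)$ misses $\partial D$, then $\arm_4(x;s,t)$ holds. If moreover $v$ is non-empty and lies in $B_s(x)$, then $\arm_5(x;s,t)$ holds.
\end{enumerate}
\end{lem}

\begin{proof}
View arms as paths of pieces from $\partial B_r$ to $\partial B_R$. Take a realization in which as few arms as possible use $K$. Shorten the arms so that only their first pieces can belong to split cells. Let $\mathcal C$ be a cluster of $D$ containing an arm that uses $K$. The alternating arms lie in distinct clusters. So $\mathcal C$ contains $\ell\in\{1,2\}$ of the arms, and if $\ell=2$ one of them is the additional arm. Let $H$ consist of the pieces of these $\ell$ arms and of all pieces in $\mathcal C$ whose cell is not split. Distinct pieces of $H$ belong to distinct cells.

We claim that $H\setminus K$ does not contain $\ell$ disjoint arms. Otherwise we substitute them for the old ones, which does not affect the cyclic order of colours. A cell of $H$ can be used by an arm outside $\mathcal C$ only if it is the first cell of one of the $\ell$ old arms, and then neither of the two arms involved is the additional one. There is thus at most one such cell. When $\ell=2$, we declare additional a new arm that avoids it. In all cases we obtain a realization, which contradicts minimality.

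By Menger's theorem, there is a set $v$ of at most $\ell-1$ cells such that
\begin{equation}\label{e.cut}
\text{no arm in $H$ avoids $K\cup v$.}
\end{equation}
One of the $\ell$ old arms, say $\gamma$, avoids $v$. It therefore uses $K$. Let $\gamma^-$ be its part before its first visit to $B_s(x)$, and $\gamma^+$ its part after its last visit. Both avoid $K\cup v$. By the assumptions on $V$, a path in $V\cap D$ that starts on $\gamma$ and has the colour of $\gamma$ stays in $H\setminus(K\cup v)$.

(a) Suppose that $B_t(x)$ misses $\partial B_R$. Then $\gamma^+$ contains an arm of $V$. If the cluster of $V$ containing this arm met $\partial B_r$, we could join $\partial B_r$ to $\gamma^+$ inside $V\cap D$, contrary to \eqref{e.cut}. So this cluster lies in the interior of $D$. If $B_t(x)$ misses $\partial B_r$, use $\gamma^-$ instead.

(b) Now $V\subseteq D$, and both $\gamma^-$ and $\gamma^+$ contain an arm of $V$. By \eqref{e.cut} these two arms lie in different clusters of $V$, which gives $\arm_4(x;s,t)$. If $v$ is non-empty, then $\ell=2$, so $\mathcal C$ is black and contains a second arm that shares no cell with $\gamma$. By \eqref{e.cut} this arm uses $K\cup v$. If $v$ lies in $B_s(x)$, it therefore crosses $V$ and provides the additional arm.
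\end{proof}

To each $x\in\R^2$ we attach the scales
\[
m=\max(|x|,r),\qquad d_2=\max\big(1,(1-a)m/10\big),
\]
and $d_0\le d_1$, the distances from $x$ to $\partial D$ and to the eight corners of $D$, both truncated to the interval $[1,d_2]$. If $d_2>1$, the square $B_{d_2}(x)$ meets at most one of $\partial B_r$ and $\partial B_R$, contains at most one corner, and misses $A(r,m/2)$ and $A(2m,R)$. None of the annuli
\begin{equation}\label{e.ranges}
A(x;1,d_0),\qquad A(x;d_0,d_1),\qquad A(x;d_1,d_2)
\end{equation}
has a corner of $D$ in its interior.

\begin{lem}\label{l.piv}
Up to a null set, $\Piv_x(\arm_j(r,R))$ is contained in
\[
[\arm_4,\arm_5](1,d_0)\ \cap\ [\mathbf T_x,\mathbf T_x](d_0,d_1)\ \cap\ [\mathbf T_x,\mathbf T_x](d_1,d_2)\ \cap\ \arm_j^*\big(r,\min(R,m/2)\big)\ \cap\ \arm_j^*(2m,R),
\]
where the first three events are centred at $x$ and the last two at $0$.
\end{lem}

\begin{proof}
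The five events are unaffected by adding a point at $x$. So we may check them in whichever of the two configurations, with or without $x$, satisfies $\arm_j(r,R)$. The last two then hold. Let $K$ be the set of cells of this configuration that meet the cell of $x$ in the tiling of $\eta\cup\{x\}$. All other cells are common to both configurations, so every realization uses $K$. Let $v$ be given by Lemma \ref{l.menger}, and let $p$ be the centre of $v$. If $v$ is empty, set $|p-x|=\infty$.

Let $A(x;s,t)$ be one of the annuli \eqref{e.ranges}. Let $u$ be the largest element of $\{s,2s,4s,\dots\}$ that does not exceed $\min(t,\max(s,|p-x|))$. Let $(s',t')$ be $(s,u)$ or $(2u,t)$, and let $\sigma=\sigma(s',t')$. We may assume that $4\sigma<t'/4$, since otherwise the starred event for $(s',t')$ is sure. It remains to check that Lemma \ref{l.menger} applies to $V=A(x;4\sigma,t'/4)$.

Neither $x$ nor $p$ lies in the interior of $A(x;s',t')$. By \eqref{e.cells}, the cell of $x$ and $v$ both miss $A(x;2\sigma,t'/4)$. Hence the cell of $x$ lies in $B_{2\sigma}(x)$, and by \eqref{e.cells} again $K$ lies in $B_{3\sigma}(x)$. When $(s',t')=(2u,t)$ we have $|p-x|<2u$, so $v$ is non-empty and lies in $B_{2\sigma}(x)$.

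Finally, a split cell meets two sides of $B_r$, so each of its points is within twice its diameter of a corner. If it met $V$ at a point $w$, then by \eqref{e.cells} there would be a corner within $|w-x|/5$ of $w$. This corner would lie in the interior of $A(x;s,t)$, which is impossible.
\end{proof}

\subsection{Integrating over pivotal points}

Let $\Ts(s,t)$ be the event that some cluster of $A(s,t)$ crosses it and misses the half-plane $\R\times(-\infty,0]$. Define $\Tc(s,t)$ in the same way with the quadrant $(-\infty,0]^2$. These are annular families, and $\Ts\subseteq\Tc$. A crossing cluster that misses the half-plane has an arm of the other colour on each side. So \eqref{e.exponents} and \eqref{e.poly} give
\begin{equation}\label{e.firstmoments}
\Pro[\Ts(s,t)]\le2\alpha_3^+(s,t)\le C(s/t)^2,\qquad \Pro[\Tc(s,t)]\le2\alpha_1(s,t)\le C(s/t)^{c}.
\end{equation}
The following bound will be used twice.

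\begin{prop}\label{p.sum}
Let $\psi:[1,\infty)\to(0,\infty)$ be non-increasing, and let $b,\kappa>0$ satisfy $\kappa>b-1$. Suppose that, for $1\le s\le t$,
\begin{align*}
\psi(s)&\le C(t/s)^b\,\psi(t), & \|[\arm_4,\arm_5](1,t)\|&\le C\psi(t),\\
\|\Ts(s,t)\|&\le C(s/t)^{\kappa+1/2}, & \|\Tc(s,t)\|&\le C(s/t)^{\kappa}.
\end{align*}
Then, for $1\le r\le aR$,
\[
\Var\big(\Prob[\arm_j(r,R)]\big)\le C\,\Lambda_j(r,R/4)^4\,\alpha_j(r,R)^2\sum_{m\in\{r,2r,4r,\dots\}}m^2\psi(m)^2 .
\]
\end{prop}

\begin{proof}
The five events of Lemma \ref{l.piv} depend on disjoint regions. By \eqref{e.star}, \eqref{e.regular} and \eqref{e.qm}, the product of the norms of the last two is at most $C\Lambda_j(r,R/4)^2\alpha_j(r,R)$. Let $\phi(x)$ be the product of the norms of the first three. By \eqref{e.poincare}, it suffices to prove that $\int\phi^2\le C\sum_m m^2\psi(m)^2$.

Suppose that $d_0\le s<t\le d_1$. In the interior of $B_{d_1}(x)$, the complement of the interior of $D$ coincides with a half-plane whose boundary contains a point $y$ with $|y-x|\le d_0$. So $\mathbf T_x(s,t)$ implies a rotated copy of $\Ts(2s,t/2)$ centred at $y$. Likewise, if $d_1\le s<t\le d_2$, then $\mathbf T_x(s,t)$ implies a rotated copy of $\Tc(2s,t/2)$ centred at the corner nearest to $x$. Use Lemma \ref{l.local}(i), sum over the skipped scales, and recall that $d_2$ is comparable to $m$. This gives
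\begin{align*}
\phi(x)&\le C\psi(d_0)\Big(\frac{d_0}{d_1}\Big)^{\kappa+1/2}\Big(\frac{d_1}{m}\Big)^{\kappa}\log^2\frac{2m}{d_0}\\
&\le C\psi(m)\Big(\frac{d_0}{d_1}\Big)^{1/2}\Big(\frac{d_0}{m}\Big)^{\kappa-b}\log^2\frac{2m}{d_0}.
\end{align*}
Now round $m/r$, $d_0$ and $d_1$ down to powers of $2$. The set of points $x$ with given rounded values has area at most $Cd_0d_1$. Indeed, $x$ is within $2d_0$ of $\partial D$ unless $d_0$ is comparable to $m$, and within $2d_1$ of a corner unless $d_1$ is comparable to $m$. This set therefore contributes at most
\[
Cm^2\psi(m)^2\,(d_0/m)^{2(\kappa+1-b)}\log^4(4m/d_0)
\]
to $\int\phi^2$. Summing over $d_1$ costs one more logarithm. The sum over $d_0$ is then at most $Cm^2\psi(m)^2$, because $\kappa+1-b>0$.
\end{proof}

\section{Proof that $\|\arm_j(r,R)\|$ is comparable to $\alpha_j(r,R)$}

\begin{proof}[Proof of \eqref{e.moment}]
The left inequality is Jensen's. Since $\arm_5\subseteq\arm_4$, Proposition \ref{p.four} and Lemma \ref{l.local}(i) give
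\[
\|[\arm_4,\arm_5](1,t)\|\le Ct^{-1-\epsilon}\log(2t).
\]
By \eqref{e.firstmoments} and the inequality $\|E\|\le\Pro[E]^{1/2}$, the hypotheses of Proposition \ref{p.sum} on $\Ts$ and $\Tc$ hold for some $\kappa\in(0,1/2]$. Choose $b$ with $1<b<1+\min(\epsilon,\kappa)$, and take $\psi(t)=t^{-b}$ and $a=1/2$. We obtain, for $1\le r\le R/2$,
\begin{equation}\label{e.induction}
\|\arm_j(r,R)\|^2-\alpha_j(r,R)^2=\Var\big(\Prob[\arm_j(r,R)]\big)\le C_2\,\Lambda_j(r,R/4)^4\,r^{2-2b}\,\alpha_j(r,R)^2 .
\end{equation}
By \eqref{e.poly}, there is $C_0\ge2$ such that $\alpha_j(s,t)\ge1/C_0$ whenever $s\ge1$ and $t\le2s$. Fix $r_0\ge1$ with $C_2C_0^4r_0^{2-2b}\le1$.

Suppose that $\Lambda_j(r_0,R/4)\le C_0$, and let $s\ge r_0$ and $t\le R$. The ratio $\|\arm_j(s,t)\|/\alpha_j(s,t)$ is at most $C_0$ if $t\le2s$. Otherwise it is at most $\sqrt2$, by \eqref{e.induction}. Hence $\Lambda_j(r_0,R)\le C_0$. Since $\Lambda_j(r_0,r_0)=1$, induction shows that $\Lambda_j(r_0,R)\le C_0$ for all $R$. This proves \eqref{e.moment} for $r\ge r_0$. For $1\le r<r_0$, we use \eqref{e.regular}:
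\[
\|\arm_j(r,R)\|\le\|\arm_j(r_0,R)\|\le C_0\,\alpha_j(r_0,R)\le C\alpha_j(r,R).\qedhere
\]
\end{proof}

Thus $\Lambda_j$ is bounded, and \eqref{e.induction} also shows that, for every $j$,
\begin{equation}\label{e.concentration}
\sup_{R\ge2r}\Var\big(\Prob[\arm_j(r,R)]\big)\longrightarrow0\qquad\text{as } r\to\infty .
\end{equation}

\section{Arms near a side or a corner}\label{s.corner}

\begin{prop}\label{p.corner}
For each $\kappa\in(0,1)$ there is $C<\infty$ such that, for $1\le s\le t$,
\[
\|\Tc(s,t)\|\le C(s/t)^{\kappa},\qquad\|\Ts(s,t)\|\le C(s/t)^{\kappa+1/2}.
\]
\end{prop}

\begin{proof}
We return to the setting of Subsection \ref{ss.four}. For $u\in\{5\rho,10\rho,15\rho,\dots\}$ with $u\le n/2$, let $Y(u)$ be the number of black clusters of $A(u,2n)$ that cross it. It is non-decreasing in $u$. For regular $\eta$ it is at most $N$.

\medskip\noindent\textbf{Step 1: a quenched inequality.}
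Let $\eta$ be regular, let $u+5\rho\le n/2$, and put $z=(u,u)$. Let $T$ be the translate of $\Tc(2\rho,3n)$ by $z$. Let $T'$ be the event that some black cluster of $\{w\in B_{2n}:|w-z|\ge2\rho\}$ meets $\partial B_{2n}$ and $B_{5\rho}(z)$ but not $B_u$. If the cluster in the definition of $T$ is black, then $T'$ holds. So $\Prob[T]\le2\Prob[T']$.

The event $T'$ is decreasing in the colours of $S_z$. Indeed, a path from $\partial B_{2n}$ stopped on reaching $B_{5\rho}(z)$ uses no cell of $S_z$, and turning cells white can only shrink its cluster. Harris' inequality in $S_z$ thus gives $\Prob[T'\cap\Circ_z^\circ]\ge c_0\Prob[T']$.

On $T'\cap\Circ^\circ_z$ the cluster cannot reach $B_{2\rho}(z)$. So it is a cluster of $B_{2n}$ that meets $\partial B_{2n}$ and $B_{u+5\rho}$ but not $B_u$. This forces $Y(u+5\rho)\ge Y(u)+1$. Therefore
\begin{equation}\label{e.increment}
\Prob[T]\le\frac{2}{c_0}\,\Ex\big[Y(u+5\rho)-Y(u)\big].
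\end{equation}

\noindent\textbf{Step 2: choice of $u$.}
Choose $k_0=k_0(M)$ with $\sum_{k>k_0}(1-c_0)^k\le1/M$, and let
\[
g(u)=\sum_{k=1}^{k_0}\Pro[Y(u)\ge k].
\]
The event $\{Y(u)\ge k\}$ is $\arm_1(u,2n)$ for $k=1$ and $\arm_{2k}(u,2n)$ for $k\ge2$. By \eqref{e.concentration} and \eqref{e.bk}, with probability tending to $1$ as $\rho\to\infty$, we have $|\Ex[Y(u)]-g(u)|\le2/M$ for all our values of $u$. By \eqref{e.bk} again, $0\le g\le1/c_0$ for large $\rho$. Since $u$ takes $\lfloor M/10\rfloor$ values, some deterministic $u$ satisfies $g(u+5\rho)-g(u)\le C/M$. Insert this $u$ in \eqref{e.increment} and use translation invariance. With probability tending to $1$,
\[
\Prob[\Ts(2\rho,3n)]\le\Prob[\Tc(2\rho,3n)]\le C/M .
\]
Together with \eqref{e.firstmoments}, this gives
\[
\limsup_{\rho\to\infty}\|\Tc(2\rho,3n)\|\le\frac CM,\qquad
\limsup_{\rho\to\infty}\|\Ts(2\rho,3n)\|^2\le\frac CM\cdot\frac{C}{M^2}.
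\]
Lemma \ref{l.local}(ii) concludes.
\end{proof}

\section{The quantitative variance estimate}

\begin{proof}[Proof of \eqref{e.variance}]
We apply Proposition \ref{p.sum} with $\psi(t)=\alpha_4(1,t)$ and with $b=\beta<2$, the exponent in \eqref{e.exponents}. By Proposition \ref{p.corner}, the hypotheses on $\Ts$ and $\Tc$ hold for some $\kappa>\beta-1$. The bound $\psi(s)\le C(t/s)^\beta\psi(t)$ follows from \eqref{e.qm} and \eqref{e.exponents}. Since $\Lambda_4$ and $\Lambda_5$ are bounded, \eqref{e.star} and \eqref{e.exponents} give, with $u$ ranging over the powers of $2$ in $[1,t]$,
\[
\|[\arm_4,\arm_5](1,t)\|\le C\sum_u\alpha_4(1,u)\,\alpha_5(2u,t)\le C\psi(t)\sum_u(u/t)^{2-\beta}\le C\psi(t).
\]
All the hypotheses are therefore satisfied. By \eqref{e.qm} and Proposition \ref{p.four}, we have $\psi(m)\le C\psi(r)(r/m)^{1+\epsilon}$ for $m\ge r$. As $\Lambda_j$ is bounded, we conclude that
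\[
\Var\big(\Prob[\arm_j(r,R)]\big)\le C\alpha_j(r,R)^2\,r^2\psi(r)^2\sum_{k\ge0}2^{-2\epsilon k}\le C'\alpha_j(r,R)^2\,r^2\,\alpha_4(1,r)^2 .\qedhere
\]
\end{proof}

\end{document}
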